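\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\sA}{\mathscr A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Finite determinacy of reflection maps for all groups and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which reflection groups give $\cA$-finite germs $(\C^n,0)\to(\C^p,0)$. A singular finite germ that factors through a nontrivial orbit map is either a fold map or has an instability locus of dimension at least $2n-p-1$, and the bound is sharp. For $p\geq 2n-1$, every group and every jet of embedding give $\cA$-finite germs, and we characterize the groups for which the embedding can be linear. For arbitrary $n<p$, we find exactly which large degrees occur for homogeneous $\cA$-finite germs. In particular, such germs from $\C^n$ to $\C^{n+1}$ have unbounded multiplicity if and only if $n\leq 15$.
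\end{abstract}

\maketitle

\section{Introduction}

A finite germ $f\colon(\C^n,0)\to(\C^p,0)$ is $\cA$-finite when it is stable away from the origin. This is hard to verify if $f$ has large corank, or large multiplicity (the least order of a coordinate function). Such germs are nevertheless needed: Mond's conjecture, for instance, reduces to families whose coordinate functions have unbounded order \cite{FNP}. Pe\~nafort Sanchis \cite{PS} proposed to obtain them from reflection groups.

\begin{definition}
Let $G$ be a reflection group acting on $V=\C^p$, with orbit map $\omega\colon V\to\C^p$, and let $h\colon(\C^n,0)\to(V,0)$ be a finite germ. The composite $f=\omega\circ h$ is a \emph{quasi-reflection map}. It is a \emph{reflection map} if $h$ is an embedding.
\end{definition}

The basic examples are the \emph{fold maps}, that is, the germs $\cA$-equivalent to
\[(x_1,\dots,x_{n-1},t)\mapsto(x_1,\dots,x_{n-1},t^2,H(x,t))\]
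for some $H$. They come from the group of order two.

The main results of \cite{PS} are an obstruction and a construction. For $p<2n-1$, an $\cA$-finite reflection map has corank at most one, and it is a fold map if $G$ has rank one \cite[Section 8]{PS}. (In \cite{BOPT} this is quoted without the condition on the rank, and we claim no novelty for that form.) For $p=2n-1$ and $p=2n$, the germs $(\ell_1^{m_1},\dots,\ell_p^{m_p})$ are $\cA$-finite for rational linear forms $\ell_i$ in general position and pairwise coprime $m_i$, with a parity condition if $p=2n-1$ \cite[Section 9]{PS}.

Later work on reflection maps gives equations for their images and double points \cite{BOPT,GS}. The introduction of \cite{BOPT} lists applications of the above families, among them a density result of Brasselet, Thuy and Ruas for certain spaces of quasi-homogeneous maps. Homogeneous $\cA$-finite germs have been obtained for $n=p=3$ in \cite{FJR} and for $n=p=4$ in \cite{GPR}. Rim\'anyi \cite{Ri} constructs quasi-homogeneous ones of corank one, for $p=n+1$, with two components of large order.

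Here we settle the existence problem for all groups and dimensions, and we take the construction into the range $p<2n-1$.

\subsection*{Outline of the work}
Section \ref{secPrelim} recalls what we use about reflection groups and stability. Sections \ref{secObstr} and \ref{secExist} contain the following results.
\begin{enumerate}
\item If $G\neq1$, a singular quasi-reflection map is a fold map or has an instability locus of dimension at least $2n-p-1$ (Theorem \ref{thmObstr}). No condition is put on $h$. For $p<2n-1$, singular $\cA$-finite germs exist exactly for the groups $Z_2^r$ with $r\leq p-n+1$ (Corollary \ref{corObstr}).
\item For every $G$, every jet of $h$ has a representative for which the instability locus has dimension at most $\max(2n-p-1,0)$ (Theorem \ref{thmGeneric}). So the bound is sharp, and for $p\geq 2n-1$ every group gives $\cA$-finite germs of each corank allowed by linear algebra.
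\item For $n\geq2$ and $p\geq2n-1$, the embedding can be linear if and only if no $p-n+1$ degrees of $G$ have a common factor, with one explicit exception for the factor $2$ (Theorem \ref{thmLinear}). This gives the exact condition on the exponents $m_i$ above (Corollary \ref{corPowers}).
\end{enumerate}
To get around the obstruction, it is suggested in \cite[Section 10]{PS} to compose reflection maps with submersions. In Section \ref{secHomog} we find how far this goes for homogeneous germs.
\begin{enumerate}
\setcounter{enumi}{3}
\item Let $2\leq n<p$ and $d_1,\dots,d_p\geq p(p+1)$. There is a homogeneous $\cA$-finite germ with these degrees if and only if $(n-1,p-1)$ is in Mather's nice dimensions and the $d_i$ satisfy an explicit condition on their residues (Theorem \ref{thmHomog}).
\end{enumerate}
Section \ref{secFinal} says what remains open, and Section \ref{secAux} proves three auxiliary lemmas.

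\begin{notation*}
Throughout, $n\leq p$ and $c=p-n$. A property is \emph{generic} if it holds on a nonempty Zariski open set. Given degrees $d_1,\dots,d_p$ and $d\geq1$, we write
\[a_j(d)=\#\{i\mid d_i\equiv j \bmod d\}.\]
\end{notation*}

\section{Preliminaries}\label{secPrelim}

\subsection*{Reflection groups}
A reflection group is a finite subgroup $G\subset {\rm U}(V)$ generated by reflections; the trivial group is allowed. Its invariants are generated by homogeneous polynomials $\omega_1,\dots,\omega_p$, whose degrees $d_1,\dots,d_p$ are the \emph{degrees} of $G$. The orbit map is $\omega=(\omega_1,\dots,\omega_p)$. Let $\sA$ be the union of the reflecting hyperplanes and $W_G$ the orthogonal complement of the fixed space of $G$. The \emph{rank} $r=\dim W_G$ is the number of degrees greater than $1$. For a reflection subgroup $Q\subseteq G$, we write $\omega_Q$ for its orbit map and $f_Q=\omega_Q\circ h$.

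The following facts can be found in \cite{LT}. The second rests on Steinberg's theorem, and the third is \cite[Theorem 3.4]{Sp}.

\begin{prop}\label{propGroups}
\begin{enumerate}
\item The fibres of $\omega$ are the $G$-orbits, and $\omega$ factors through every $\omega_Q$.
\item The stabilizer $G_y$ of $y\in V$ is generated by the reflections fixing $y$. Near $y$, the maps $\omega$ and $\omega_{G_y}$ differ by a local biholomorphism of the target, and $\ker d\omega_y=W_{G_y}$.
\item Let $\zeta$ be a primitive $d$th root of unity. The maximal spaces among the $\ker(g-\zeta)$, $g\in G$, have dimension $a_0(d)$, and $G$ permutes them transitively.
\end{enumerate}
\end{prop}

The number $d$ is \emph{regular} for $G$ if these maximal eigenspaces are not contained in $\sA$.

We write $G=Z_2^r$ if, in some orthonormal coordinates $w_1,\dots,w_p$, the group consists of the sign changes of $w_1,\dots,w_r$. Then $\omega=(w_1^2,\dots,w_r^2,w_{r+1},\dots,w_p)$. This happens exactly when all $d_i\leq 2$. Indeed, by Schur's lemma an irreducible factor of $G$ has at most one invariant quadratic form up to scalars.

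\subsection*{Stability}
Let $f\colon X\to\C^p$ be holomorphic and let $f(x)=y$. Write $\theta(f)_x$ for the module of germs of vector fields along $f$, and set
\[N(f,x)=\theta(f)_x\big/\big(tf(\theta_{X,x})+f^*\fm_y\,\theta(f)_x\big).\]
We use two standard criteria; see \cite{M4,MN,Wa}.

\begin{thm}\label{thmCriteria}
\begin{enumerate}
\item (Mather) The multi-germ of $f$ at a finite set $S\subseteq f^{-1}(y)$ is stable if and only if the map $\C^p\to\bigoplus_{x\in S}N(f,x)$, given by the constant vector fields, is onto. This depends only on the $(p+1)$-jet.
\item (Mather, Gaffney) For a finite germ $f\colon(\C^n,0)\to(\C^p,0)$, the points of the target over which $f$ is unstable form an analytic germ $\Ins(f)$. A germ is $\cA$-finite if and only if it is finite and $\Ins(f)\subseteq\{0\}$.
\end{enumerate}
\end{thm}

In particular, a homogeneous map $f$ has an $\cA$-finite germ if and only if $f^{-1}(0)=\{0\}$ and $f$ is stable over $\C^p\setminus\{0\}$.

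Subspaces of $\C^p$ are in \emph{general position} if the sum of their annihilators is direct.

\begin{lem}\label{lemStable}
\begin{enumerate}
\item If $f$ is stable at $S$, then the spaces $\im df_x$, $x\in S$, are in general position. The converse holds if all branches are immersions.
\item If $f$ is stable at $x$ and $0\neq u\in\ker df_x$, then $\im df_x+d^2f_x(u,T_xX)=\C^p$.
\end{enumerate}
\end{lem}
\begin{proof}
The cokernel of $df_x$ is a quotient of $N(f,x)$, and equals it for an immersion. This gives (1). For (2), take $w\in\C^p$ and a function $\ell$ with $\ell(x)=0$ and $d\ell_x(u)=1$. Stability gives $\ell w=df\cdot\eta+v+\xi$, with $v$ constant and $\xi\in f^*\fm_y\theta(f)_x$. The derivative of $\xi$ along $u$ vanishes at $x$. Hence $w=d^2f_x(u,\eta(x))+df_x(d\eta_x u)$.
\end{proof}

\section{Obstructions to $\cA$-finiteness}\label{secObstr}

In this section $f=\omega\circ h$ is a quasi-reflection map. We first see what stability means over $\sA$. The next observation is from \cite[Section 5]{PS}.

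\begin{lem}\label{lemDouble}
If $x\neq x'$, $f(x)=f(x')$ and $h(x)\in\sA$, then $f$ is unstable at $\{x,x'\}$.
\end{lem}
\begin{proof}
Let $y=h(x)$ and $h(x')=gy$. Since $\omega\circ g=\omega$, we have $\im d\omega_{gy}=\im d\omega_y$. This proper subspace contains $\im df_x$ and $\im df_{x'}$, so Lemma \ref{lemStable}(1) applies.
\end{proof}

\begin{definition}
A singular point $x$ of $f$ is a \emph{fold point} if $G_{h(x)}=Z_2^s$ for some $s\geq1$ and, for every nonzero $u\in\ker df_x$, the vector $dh_x(u)$ lies in no reflecting hyperplane of $G_{h(x)}$.
\end{definition}

\begin{lem}\label{lemFoldPoint}
If $h(x)\in\sA$ and the germ of $f$ at $x$ is singular and stable, then $x$ is a fold point.
\end{lem}
\begin{proof}
By Proposition \ref{propGroups}(2), we may replace $G$ by $G_{h(x)}$ and assume $h(x)=0$. Let $0\neq u\in\ker df_x$. If $d_i\geq2$, then $d(f_i)_x=0$ and
\[d^2(f_i)_x(u,v)=d^2(\omega_i)_0(dh_xu,dh_xv).\]
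By Lemma \ref{lemStable}(2), this is nonzero for some $v$. Hence $d_i=2$ for all such $i$, and $G=Z_2^r$. For $\omega_i=w_i^2$ the expression is $2w_i(dh_xu)\,w_i(dh_xv)$, so $w_i(dh_xu)\neq0$.
\end{proof}

For a germ $\varphi\colon(\C^n,0)\to(\C^p,0)$, let $D(\varphi)$ consist of the pairs $(x,x')$ with $x\neq x'$ and $\varphi(x)=\varphi(x')$, together with the pairs $(x,x)$ with $\varphi$ singular at $x$. The following is known \cite{NP}.

\begin{lem}\label{lemDim}
If $\varphi$ is singular at $0$, then $D(\varphi)$ is an analytic germ of dimension at least $2n-p$ at $(0,0)$.
\end{lem}
\begin{proof}
Write $\varphi(x')-\varphi(x)=\alpha(x,x')(x'-x)$, with $\alpha(x,x)=d\varphi_x$. Then $D(\varphi)$ is the preimage by $(\alpha,x'-x)$ of the variety $\{(\alpha,v)\mid\alpha v=0,\ \rank\alpha<n\}$. This variety is irreducible of codimension $p$, being the birational image of the vector bundle $\{(\alpha,v,[u])\mid \alpha u=0,\ v\in\C u\}$ over ${\bf P}^{n-1}$.
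\end{proof}

As in \cite[Section 8]{PS}, we find unstable points by cutting double points with a reflecting hyperplane. We use the double points of a suitable subgroup, and this removes the need for $h$ to be an embedding.

\begin{thm}\label{thmObstr}
Let $G\neq1$ and let $f=\omega\circ h\colon(\C^n,0)\to(\C^p,0)$ be a singular germ of quasi-reflection map.
\begin{enumerate}
\item If $0$ is a fold point, then $G=Z_2^r$ with $r\leq p-n+1$, the germ $h$ is an embedding, and $f$ is a fold map.
\item Otherwise, $f$ is unstable and $\dim\Ins(f)\geq 2n-p-1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The form $w_1\circ dh_0$ is injective on $\ker df_0$. So this kernel is a line and $h$ is an embedding. The differentials of $w_{r+1}\circ h,\dots,w_p\circ h$ have rank $n-1$, whence $n-1\leq p-r$. Take $n-1$ of these functions with independent differentials, together with $t=w_1\circ h$, as coordinates in the source. Then $f$ has the form of a fold map.

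(2) Let $Q\subseteq G$ be minimal among the reflection subgroups for which $f_Q$ is singular at $0$. It may be trivial. Choose a reflection $\rho\in G$, with $\rho\notin Q$ if $Q\neq G$, and let $H$ be its hyperplane. By Lemma \ref{lemDim}, the germ
\[Z=\{(x,x')\in D(f_Q)\mid h(x)\in H\}\]
contains $(0,0)$ and has dimension at least $2n-p-1$. On $Z$ we have $f(x)=f(x')$, so the map $(x,x')\mapsto f(x)$ is finite on $Z$. It suffices to show that its image lies in $\Ins(f)$.

For $x\neq x'$, this is Lemma \ref{lemDouble}. Let $x=x'$ and $y=h(x)$, and suppose that $f$ is stable at $x$. Take $0\neq u\in\ker d(f_Q)_x\subseteq\ker df_x$. By Lemma \ref{lemFoldPoint}, $G_y=Z_2^s$ and $dh_x(u)$ lies in no reflecting hyperplane of $G_y$. On the other hand, $dh_x(u)\in W_{Q_y}$, and $Q_y=Q\cap G_y$ is a reflection subgroup of $G_y$. If $Q_y$ omitted one of the $s$ reflections, then $W_{Q_y}$ would lie in the hyperplane of that reflection. Therefore $G_y\subseteq Q$. As $\rho\in G_y$, we must have $Q=G$.

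Now minimality says that $f_{Q'}$ is an immersion near $0$ for every proper reflection subgroup $Q'$. Since $f_{G_y}$ is singular at $x$, it follows that $G=G_y=Z_2^s$. The origin is not a fold point, so $w_i(dh_0u_0)=0$ for some $i\leq s$ and some nonzero $u_0\in\ker df_0$. Let $Q'$ be generated by the reflections other than the $i$th. Then $u_0\in\ker d(f_{Q'})_0$, a contradiction.
\end{proof}

\begin{cor}\label{corObstr}
Let $p<2n-1$ and let $G\neq1$. Singular $\cA$-finite germs of quasi-reflection map exist for $G$ if and only if $G=Z_2^r$ with $r\leq p-n+1$. For each of these groups they are, up to $\cA$-equivalence, exactly the singular $\cA$-finite fold maps.
\end{cor}
\begin{proof}
By Theorem \ref{thmObstr}, we only need to realize the fold maps. Removing the parts that are even in $t$, a singular fold map becomes $(x,t^2,tb_1,\dots,tb_c)$, where $b_i=b_i(x,t^2)$ and $b_i(0)=0$. The choice $b_i=x_i$ is stable, so $\cA$-finite ones exist. For $r\leq c+1$, take
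\[h=(t,\ t+b_1,\dots,t+b_{r-1},\ x,\ tb_r,\dots,tb_c).\]
Since $(t+b_i)^2=2tb_i+(t^2+b_i^2)$ and the last term is a function of $(x,t^2)$, the germ $\omega\circ h$ is $\cA$-equivalent to the given one.
\end{proof}

\begin{ex}
Let $p<2n-1$. If a singular $\cA$-finite germ has a coordinate function of the form $w^e$, with $w\in\fm_n$ and $e\geq2$, then $e=2$ and the germ is a fold map. To see this, take $G$ cyclic of order $e$. This applies to every singular finite monomial germ. The $\cA$-finite monomial germs with $p<2n$ are classified in \cite{GR}.
\end{ex}

\section{$\cA$-finite reflection maps}\label{secExist}

\subsection*{Generic embeddings}
We show that Theorem \ref{thmObstr} is the only obstruction. The method is the usual one of perturbing terms of high order, applied to $h$ while $\omega$ stays fixed.

\begin{thm}\label{thmGeneric}
Let $G$ be any reflection group, and fix a $k$-jet of a germ $(\C^n,0)\to(V,0)$. For a generic polynomial map $h$ of degree at most $k+2p+2$ with that $k$-jet, the germ $f=\omega\circ h$ is finite and
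\[\dim\Ins(f)\leq\max(2n-p-1,0).\]
\end{thm}
\begin{proof}
By interpolation, the $1$-jets of $h$ at any $s\leq p+1$ distinct nonzero points can be prescribed freely. So, for generic $h$, a condition of codimension $e$ on these jets holds in codimension at least $e$, and Bertini--Sard gives transversality. We obtain the following generic properties.
\begin{enumerate}
\item[(a)] The set $h^{-1}(0)$ is finite, because $n\leq p$. Hence the germ $f$ is finite.
\item[(b)] The nonzero singular points of $f$ form a set of dimension at most $2n-p-1$. Indeed, the points $y$ with $\dim W_{G_y}=e$ have codimension $e$ in $V$, and there $d\omega_y$ has rank $p-e$. The maps $A\in\Hom(\C^n,V)$ with $d\omega_y\circ A$ not injective have codimension $\max(p-e-n+1,0)$. The total codimension is at least $p-n+1$.
\item[(c)] The pairs of distinct nonzero points with $h(x)\in\sA$ and $h(x')\in Gh(x)$ form a set of dimension at most $2n-p-1$, as this condition has codimension $p+1$.
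\item[(d)] For $s\leq p+1$ and $g_1,\dots,g_s\in G$, the map $g_1h\times\dots\times g_sh$ is transverse to the small diagonal of $V^s$ at tuples of distinct nonzero points.
\end{enumerate}
Let $z\neq0$ be a point of the image of $f$, outside the images of the sets in (b) and (c). All branches over $z$ are immersions. If $z\in\omega(\sA)$, there is only one branch, and it is stable. Otherwise, choose $y\in\omega^{-1}(z)$. Each branch is $\omega\circ g_ih$, with $g_ih$ passing through $y$, and $\omega$ is biholomorphic near $y$. By (d), any collection of at most $p+1$ branches is in general position. If $p>n$, this forces the number of branches to be at most $p$. If $p=n$, general position is automatic. In both cases $f$ is stable over $z$, by Lemma \ref{lemStable}(1).
\end{proof}

The hypothesis of Theorem \ref{thmObstr}(2) depends only on the $1$-jet of $h$. Hence, for $p\leq 2n-1$, the bound $2n-p-1$ is attained over every jet to which it applies. For each $G$ of order greater than $2$, these include jets of embeddings: let $\im dh_0$ contain the line orthogonal to a reflecting hyperplane.

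\begin{cor}\label{corAllGroups}
Let $p\geq2n-1$ and let $G$ have rank $r$. Every jet of embedding is the jet of an embedding $h$ with $\omega\circ h$ $\cA$-finite. There is an $\cA$-finite reflection map of corank $\kappa$ with group $G$ if and only if
\[\max(0,n+r-p)\leq\kappa\leq\min(n,r).\]
\end{cor}
\begin{proof}
The corank is $\dim(\im dh_0\cap W_G)$, and these are its possible values.
\end{proof}

\subsection*{Linear embeddings}
If $Y\subseteq V$ is a linear subspace, then $\omega|_Y$ is homogeneous and its degrees are those of $G$.

\begin{thm}\label{thmLinear}
Let $n\geq2$ and $p\geq2n-1$. For a reflection group $G$ acting on $\C^p$, the following are equivalent:
\begin{enumerate}
\item $\omega|_Y$ is $\cA$-finite for some $n$-dimensional subspace $Y$.
\item $\omega|_Y$ is $\cA$-finite for a generic $n$-dimensional subspace $Y$.
\item $a_0(d)\leq p-n$ for all $d\geq3$, and either $a_0(2)\leq p-n$, or else $p=2n-1$, $a_0(2)=n$ and $2$ is regular for $G$.
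\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and suppose that $a_0(d)>c$ for some $d\geq2$. Let $\zeta$ be a primitive $d$th root of unity, and let $E=\ker(g-\zeta)$ have dimension $a_0(d)$. For $0\neq y\in Y\cap E$, the $d$ points $\zeta^iy=g^iy$ of $Y$ have the same image. By Lemma \ref{lemStable}(1), the $d$-tuples of distinct points of $Y$ with the same image form a manifold of dimension $n-(d-1)c$. Hence
\[1\leq a_0(d)-c\leq\dim(Y\cap E)\leq n-(d-1)c.\]
Since $c\geq n-1\geq1$, we get $d=2$, $c=n-1$ and $a_0(2)=n$. By Lemma \ref{lemDouble}, $y\notin\sA$, so $2$ is regular. This proves (3).

As (2) implies (1), it remains to deduce (2) from (3). Containing a given $e$-dimensional subspace is a condition of codimension $ec$ on $Y$, or an impossible one. Therefore:
\begin{equation}\label{eqAvoid}
\parbox{0.8\textwidth}{a generic $Y$ contains no member of a given algebraic family of $e$-dimensional subspaces, if the family has dimension less than $ec$.}\tag{$*$}
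\end{equation}
Note that $2c\geq p-1$, with equality only for $p=2n-1$. Let $Y$ be generic and let $f=\omega|_Y$.

\emph{Singular points.} If $f$ is singular at $y\neq0$, then $Y$ contains a plane $\langle y,v\rangle$ with $v\in W_{G_y}$ and $y\in W_{G_y}^\bot$. These planes form finitely many families of dimension at most $p-2<2c$. So $f$ is an immersion away from $0$.

\emph{Proportional double points.} Let $0\neq y\in Y$ and $gy=\zeta y$, with $\zeta\neq1$. By \eqref{eqAvoid}, $E=\ker(g-\zeta)$ has dimension greater than $c$. By (3), we have $p=2n-1$, $\zeta=-1$, $\dim E=n$ and $E\not\subseteq\sA$. Applying \eqref{eqAvoid} to the lines in $E\cap\sA$ gives $y\notin\sA$. Since $g^2$ fixes $y$, we have $g^2=1$. Thus $V=E\oplus E'$, where $E'$ is the fixed space of $g$ and $\dim E'=c$. The space $Y\cap g^{-1}Y$ is $g$-invariant, so it equals $(Y\cap E)\oplus(Y\cap E')$. For generic $Y$, this is a line.

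\emph{Other double points.} Let $y,gy\in Y$ be independent. The planes $\langle y,gy\rangle$ form a family of dimension at most $p-1$, so \eqref{eqAvoid} forces $p=2n-1$. In particular, for $p\geq2n$ the map $f$ is injective, and we are done.

Let $p=2n-1$ from now on. By \eqref{eqAvoid}, we may require that such points $y$ avoid any given proper algebraic cone in $V$. We require that they avoid $\sA$ and all those cones $\{y\wedge gy\wedge g'y=0\}$, $g'\in G$, that are proper. Write $Y=\ker A$, with $A\in\Hom(V,\C^c)$. The map $(y,A)\mapsto(Ay,Agy)$ is a submersion where $y$ and $gy$ are independent. Hence, for generic $A$, the linear map $y\mapsto(Ay,Agy)$ is onto as soon as its kernel contains such a point. This kernel is $Y\cap g^{-1}Y$, which then has dimension $p-2c=1$.

So at every double point $\{y,gy\}$, of either kind, we have $y\notin\sA$ and $Y+g^{-1}Y=V$. The two branches are the images of $Y$ and $g^{-1}Y$ by the local biholomorphism $\omega$ at $y$. Hence they are transverse.

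\emph{Triple points.} Suppose that $y,gy,g'y\in Y$ are distinct. They do not span a line, because the only possible ratio is $-1$. They do not span a space of dimension three, by \eqref{eqAvoid} and $p-1<3c$. Exchanging $g$ and $g'$ if needed, we may assume that $y$ and $gy$ are independent and $y\wedge gy\wedge g'y=0$. By our choice of $Y$, this last equation holds identically on $V$.

Moreover, $Y\cap g^{-1}Y=\C y$ contains no eigenvector of $g$, and so neither does $Y$. The eigenspaces of $g$ therefore have dimension at most $n-1$, and $g$ has at least three eigenvalues. By Lemma \ref{lemDependent} below, $g'$ or $g'g^{-1}$ is a scalar, and this scalar is not $1$. If $d$ is its order, then $a_0(d)=p$, contradicting (3).

Thus $f$ is stable away from the origin, by Lemma \ref{lemStable}(1).
\end{proof}

\begin{cor}\label{corPowers}
Let $n\geq2$, $p\geq2n-1$ and $m_1,\dots,m_p\geq1$. The germ
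\[x\mapsto(\ell_1(x)^{m_1},\dots,\ell_p(x)^{m_p})\]
is $\cA$-finite for some linear forms $\ell_i$ on $\C^n$ if and only if it is so for generic ones. This happens exactly in the following cases:
\begin{enumerate}
\item Any $p-n+1$ of the exponents have greatest common divisor $1$.
\item $p=2n-1$, there are $n-1$ exponents equal to $1$, and the other $n$ have greatest common divisor $2$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G$ be the product of the cyclic groups of orders $m_i$. Its maximal $(-1)$-eigenspace is the coordinate subspace given by the even $m_i$. This is not contained in $\sA$ exactly when all odd $m_i$ equal $1$.
\end{proof}

\begin{ex}
For generic linear forms, the following germs are $\cA$-finite of corank $n$:
\begin{align*}
&(\ell_1^2,\ \ell_2^2,\ \ell_3^3,\ \ell_4^3,\ \ell_5^5), && (n,p)=(3,5),\\
&(\ell_1^a,\dots,\ell_n^a,\ \ell_{n+1}^b,\dots,\ell_{2n}^b), && p=2n,\quad a,b\geq2\text{ coprime}.
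\end{align*}
\end{ex}

\begin{ex}
The symmetric group on $p+1$ letters acts on $\C^p$ with degrees $2,\dots,p+1$, so $a_0(d)=\lfloor(p+1)/d\rfloor$. For $p=2n-1$, the vector $(1,-1,\dots,n,-n)$ shows that $2$ is regular. Condition (3) of Theorem \ref{thmLinear} then holds for all $p\geq2n-1$. Hence, for generic linear forms $\ell_0,\dots,\ell_p$ with sum zero, the germ
\[\Big(\sum\ell_j^2,\ \sum\ell_j^3,\ \dots,\ \sum\ell_j^{p+1}\Big)\]
is $\cA$-finite of corank $n$. By contrast, a group containing a scalar other than $1$ never satisfies (3), although Corollary \ref{corAllGroups} applies to it.
\end{ex}

\section{Homogeneous germs in the obstructed dimensions}\label{secHomog}

A \emph{generalized reflection map} is a reflection map followed by a submersion \cite[Section 10]{PS}. A homogeneous polynomial is a sum of powers of linear forms. So every finite homogeneous map with nonzero components is a generalized reflection map, given by a linear embedding, a product of cyclic groups and a linear projection. We now decide when these maps can be $\cA$-finite.

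\begin{thm}\label{thmHomog}
Let $2\leq n<p$ and $d_1,\dots,d_p\geq p(p+1)$. The following are equivalent:
\begin{enumerate}
\item Some homogeneous map $\C^n\to\C^p$ of degrees $d_1,\dots,d_p$ is $\cA$-finite.
\item A generic homogeneous map of these degrees is $\cA$-finite.
\item Both of the following conditions hold:
\begin{enumerate}
\item[(a)] $(n-1,p-1)$ is in the nice dimensions.
\item[(b)] For every $d\geq2$ with $a_0(d)>p-n$, we have $a_j(d)\geq a_0(d)-1$ for all $j$.
\end{enumerate}
\end{enumerate}
\end{thm}

By Mather's computation \cite{M6}, condition (a) reads
\begin{equation}\label{eqNice}
n\leq6(p-n)+9\ \text{ if }p-n\leq3,\qquad n\leq6(p-n)+8\ \text{ if }p-n\geq4.
\end{equation}
Pairwise coprime degrees satisfy (b), so we obtain the following.

\begin{cor}
For $2\leq n<p$, there are homogeneous $\cA$-finite germs $(\C^n,0)\to(\C^p,0)$ of arbitrarily high multiplicity if and only if \eqref{eqNice} holds. For $p=n+1$, this means $n\leq15$.
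\end{cor}

The obstruction from roots of unity behind (b) appears for $n=p=3$ in \cite{FJR}. Without homogeneity, the range in which finite determinacy holds in general is known from work of du Plessis and Wall \cite{Wa2}.

\subsection*{Jets and slices}
Set $m=n-1$ and $q=p-1$, so that $q-m=c\geq1$. Let $J$ be the space of $(q+1)$-jets of germs $z\colon(\C^m,0)\to(\C^q,0)$. Write $N(z)=N(z,0)$ and
\[\nu(z)=\min(\dim N(z),q+1).\]
By Nakayama's lemma, $\nu(z)$ depends only on the jet, and so does $N(z)$ when $\nu(z)\leq q$. We have $\nu(z)\geq c$, with equality for immersions. The contact orbit of $z$ has codimension $\dim N(z)-c$ (see \cite{Wa,MN}). Hence Mather's definition \cite{M5,M6} of the nice dimensions says that $(m,q)$ is nice if and only if
\begin{equation}\label{eqNiceJets}
\operatorname{codim}\{z\in J\mid\nu(z)\geq\nu\}\geq\nu-c\qquad\text{for all }\nu\leq q+1.
\end{equation}

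Let $\Gamma$ be the connected group of invertible $q\times q$ matrices over $\mathcal O_m/\fm^{q+2}$. It acts on $J$ by multiplication and preserves $\nu$. The next two lemmas are proved in Section \ref{secAux}.

\begin{lem}\label{lemCodim}
Let $Z\subseteq J^s$ be irreducible, locally closed and $\Gamma^s$-invariant. Assume that $\bigoplus_iN(z_i)$ has constant dimension $\nu\leq q$ on $Z$, and let $T\subseteq\C^q$ be a subspace. The tuples for which $T\to\bigoplus_iN(z_i)$ is not onto have codimension at least $\dim T-\nu+1$ in $Z$.
\end{lem}

\begin{lem}\label{lemNotNice}
If $(m,q)$ is not nice, then the unstable jets have codimension at most $m$ in $J$.
\end{lem}

For a homogeneous map $f$ with $f_1\neq0$, the \emph{slice} of $f$ is
\[\psi=(f_2,\dots,f_p)\colon X\to\C^q,\qquad X=\{f_1=1\}.\]
By Euler's formula, $X$ is smooth and the projection $X\to{\bf P}^{n-1}$ is a local biholomorphism. The $\C^*$-actions on source and target identify $f$, locally along $X$, with ${\rm id}\times\psi$. So $f$ is stable at $S\subset X$ if and only if $\psi$ is.

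\subsection*{Proof of Theorem \ref{thmHomog}}
Clearly (2) implies (1).

\emph{Step 1: (1) implies (b).} Suppose that $a_0=a_0(d)>c$ and $a_j=a_j(d)\leq a_0-2$. The $p-a_0$ components $f_i$ with $d\nmid d_i$ vanish on a cone of dimension at least $a_0-c$. The differentials of the $p-a_j$ components with $d_i\not\equiv j \bmod d$ vanish at $0$. They are linearly dependent on a determinantal cone of codimension at most
\[\max(a_j-c+1,0)\leq a_0-c-1.\]
So the two cones share a point $x\neq0$. At this point there is a relation $\sum\lambda_i\,d(f_i)_x=0$, with $\lambda\neq0$ and $\lambda_i=0$ whenever $d_i\equiv j$.

Let $\mu_d$ be the group of $d$th roots of unity. For $\zeta\in\mu_d$ we have $f(\zeta x)=f(x)$, and the nonzero covector $(\zeta^{j-d_i}\lambda_i)_i$ annihilates $\im df_{\zeta x}$. These $d$ covectors add up to zero. By Lemma \ref{lemStable}(1), $f$ is unstable at $\mu_dx$, so it is not $\cA$-finite.

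\emph{Step 2: (1) implies (a).} Let $k=p+1$, so that $k<d_i$ for all $i$. Let $E$ be the vector space in which the tuple $D^kf(x)$ of all partial derivatives of order $k$ takes values. Fix $x\neq0$. By Euler's formula, $D^kf(x)$ determines the $k$-jet at $x$ of a homogeneous map $f$ of degrees $d_i$. These jets correspond to the $k$-jets at $[x]$ of sections of $\bigoplus\mathcal O_{{\bf P}^{n-1}}(d_i)$. All jets of sections occur, and they form a space of dimension $\dim E$. So all values in $E$ occur. Let
\[U\subseteq(\C^n\setminus\{0\})\times E\]
be the Zariski closed set of pairs $(x,D)$ whose jet is unstable.

Assume that (a) fails. If $x$ and $f_1$ are fixed, with $f_1(x)=1$, the remaining components of $D$ correspond bijectively to the $k$-jets of the slice $\psi$ at $x$. By Lemma \ref{lemNotNice}, the unstable ones have codimension at most $n-1$. Rescaling $f_1$ gives the same whenever $f_1(x)\neq0$. Hence $\dim U\geq\dim E+1$.

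The set $U$ is invariant under $(x,D)\mapsto(x,tD)$, for $t\in\C^*$. It is also invariant under $(x,D)\mapsto(tx,D)$, as one sees by replacing $f_i$ with $t^{k-d_i}f_i$. So the closure $U'$ in $\C^n\times E$ of a component of maximal dimension contains $(0,0)$.

Now let $f$ be any homogeneous map of degrees $d_i$. The $\dim E$ equations $D=D^kf(x)$ hold at $(0,0)$. They cut $U'$ in a set of positive dimension, which must contain a point with $x\neq0$. That point is in $U$, so $f$ is unstable at $x$ and is not $\cA$-finite.

\emph{Step 3: (3) implies (2).} A generic $f$ has $f^{-1}(0)=\{0\}$. By symmetry among the components and by homogeneity, it is enough to show that the slice $\psi$ of a generic $f$ is stable. The unstable maps will lie in the projections of finitely many constructible incidence sets, and we bound their dimension for each fixed $f_1\neq0$.

The group $\mu_{d_1}$ acts freely on $X$. It acts on $\C^q$ with weights $d_2,\dots,d_p$, and $\psi$ is equivariant. Let $y\in\psi(X)$ have stabilizer $\mu_d$, where $d\geq1$. Write $\C^q=\bigoplus_{j\bmod d}T_j$, where $T_j$ is spanned by the coordinate vectors with $d_i\equiv j$, and let $b_j=\dim T_j$. Then $y\in T_0$, and
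\[b_0=a_0(d)-1,\qquad b_j=a_j(d)\quad\text{for }j\not\equiv0.\]
The fibre over $y$ is a union of $\mu_d$-orbits. Representatives $x_1,\dots,x_s$ of these orbits lie on distinct lines through the origin. Put $N=\bigoplus_iN(\psi,x_i)$.

Equivariance identifies $N(\psi,\zeta x_i)$ with $N(\psi,x_i)$. Under this identification, the map in Mather's criterion becomes
\[\bigoplus_jT_j\to N^{\oplus d},\qquad (v_j)_j\mapsto\Big(\sum_j\zeta^{-j}v_j\Big)_{\zeta\in\mu_d}.\]
By Fourier inversion on $\mu_d$, it is onto if and only if every $T_j\to N$ is onto. Let $z_i$ be the $p$-jet of $\psi-y$ at $x_i$, and let $\nu=\sum\nu(z_i)$. If $\psi$ is unstable over $y$, one of the following holds.
\begin{enumerate}
\item[(I)] $\nu>b_0$. Discarding some of the $x_i$, we may assume that $s\leq b_0+1\leq p$ and that $\nu>b_0$ still holds. We set $e=0$.
\item[(II)] $\nu\leq b_0$, and some $T_j\to N$ is not onto. Then $s\leq q$ and $c\leq\nu\leq b_0$, so $a_0(d)>c$. By (b) we have $b_j\geq b_0$ (for $d=1$ this is trivial). We set $e=b_j-\nu+1\geq b_0-\nu+1$.
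\end{enumerate}
In both cases $b_0-\nu-e<0$.

Fix $d$, $s$, the numbers $\nu(z_i)$ and, in case (II), the index $j$. The data $(x_1,\dots,x_s,y)$ depend on at most $sm+b_0$ parameters. Fix these too. Forms of degree at least $s(p+1)-1$ take arbitrary $p$-jets at $s$ distinct points of ${\bf P}^{n-1}$. As $d_i\geq p(p+1)$, the linear map sending $(f_2,\dots,f_p)$ to the $p$-jets of $\psi$ at $x_1,\dots,x_s$ is onto.

The equations $\psi(x_i)=y$ have codimension $sq$. By \eqref{eqNiceJets}, prescribing the $\nu(z_i)$ adds at least $\nu-sc$. In case (II), Lemma \ref{lemCodim}, applied to each component of the set of jets so prescribed, adds at least $e$. So the dimension of the incidence set, minus that of the space of $(f_2,\dots,f_p)$, is at most
\[sm+b_0-sq-(\nu-sc)-e=b_0-\nu-e<0.\]
Hence neither case occurs for generic $f$. \qed

\section{Final remarks}\label{secFinal}

\subsection*{Explicit embeddings}
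Corollary \ref{corPowers} gives the exact condition on the exponents. It does not say which linear forms work, beyond a Zariski open set, which contains forms with integer coefficients. For pairwise coprime exponents, the results of \cite[Section 9]{PS} are more precise on this point.

\subsection*{Small degrees}
We do not claim that the bound $p(p+1)$ in Theorem \ref{thmHomog} is optimal. Step 1 of the proof only uses $d_i\geq2$, so (b) is necessary in that generality. For $p\geq2n$, condition (b) is equivalent to $a_0(d)\leq p-n$ for all $d\geq2$, since otherwise $p\geq a_0(d)+a_1(d)\geq2c+1$. Corollary \ref{corPowers} then shows that the theorem holds there for all degrees $d_i\geq2$. For $p\leq2n-1$, we do not know whether (a) and (b) suffice for all $d_i\geq2$.

\section{Auxiliary results}\label{secAux}

The first lemma belongs to the theory of locally linearly dependent operators \cite{BS}. The case we need has a short proof.

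\begin{lem}\label{lemDependent}
Let $g,g'\in{\rm U}(V)$ satisfy $y\wedge gy\wedge g'y=0$ for all $y\in V$. If $g$ has at least three distinct eigenvalues, then $g'$ is a scalar multiple of the identity or of $g$.
\end{lem}
\begin{proof}
The eigenspaces of $g$ have codimension at least two. Outside them, $g'y=\alpha(y)y+\beta(y)gy$ for unique holomorphic functions $\alpha,\beta$, which are homogeneous of degree zero. By Hartogs' theorem these extend to $V$, and so they are constant. Thus $g'=\alpha+\beta g$, and $|\alpha+\beta\lambda|=1$ for three distinct $\lambda$ on the unit circle. Then ${\rm Re}(\bar\alpha\beta\lambda)$ takes the same value at these three points. A line meets a circle at most twice, so $\alpha\beta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCodim}]
Let $z\in J$ and $A\in\Gamma$. The components of $z$ and of $Az$ generate the same ideal, and $d(Az)=A\,dz+(dA)z$. So multiplication by $A^{-1}$ gives an isomorphism $N(Az)\to N(z)$. It sends the class of a constant vector $v$ to the class of $A^{-1}v$.

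Fix $z=(z_i)\in Z$. Consider the linear map $\Phi_z$ that sends an $s$-tuple of matrices $(B_i)$ over $\mathcal O_m/\fm^{q+2}$ to
\[\big(v\mapsto(B_iv)_i\big)\in\Hom\Big(T,\bigoplus_iN(z_i)\Big).\]
It is onto. In its target, the maps that are not surjective form an irreducible variety of codimension $e=\max(\dim T-\nu+1,0)$. Let $Z_T\subseteq Z$ be the set in the statement. Taking $B_i=A_i^{-1}$, we see that
\[\Gamma_z=\{A\in\Gamma^s\mid Az\in Z_T\}\]
is empty or has codimension $e$. All fibres of the action map $\Gamma^s\times Z\to Z$ are isomorphic to $\Gamma^s$, so $Z_T$ has the same codimension as its preimage. This codimension is at least $e$. It equals $e$ if no $\Gamma_z$ is empty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemNotNice}]
Since \eqref{eqNiceJets} fails, some irreducible component of one of the sets there has codimension less than $\nu-c$, where $\nu\leq q+1$ is the generic value of $\nu(z)$ on it. Let $Z$ be its open part where $\nu(z)=\nu$. It is $\Gamma$-invariant, because $\Gamma$ is connected. If $\nu=q+1$, then all jets in $Z$ are unstable and $\operatorname{codim}Z\leq q-c=m$.

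Let $\nu\leq q$ and $z\in Z$. Since $\nu>c$, the jet $z$ is singular. We claim that $\fm N(z)\neq0$. Take $0\neq u\in\ker dz_0$ and a linear form $\ell$ with $\ell(u)=1$. If $\fm N(z)=0$, then every $w\in\C^q$ satisfies $\ell w\equiv dz\cdot\eta$ modulo $z^*\fm\,\theta(z)$, for some $\eta$. Evaluating at $0$ gives $\eta(0)\in\ker dz_0$. Differentiating along $u$ then gives
\[\C^q=\im dz_0+d^2z_0(u,\ker dz_0).\]
The right-hand side has dimension at most $m<q$, and the claim follows.

Choose a hyperplane $N'\subset N(z)$ that does not contain $\fm N(z)$. For each coordinate vector $e_i$ there is $\xi_i\in\fm\,\theta(z)$ such that the class of $e_i+\xi_i$ lies in $N'$. The matrix $B$ with columns $e_i+\xi_i$ is invertible. In the notation of the previous proof, with $s=1$ and $T=\C^q$, the map $\Phi_z(B)$ is not onto, so $\Gamma_z\neq\emptyset$. The unstable jets therefore have codimension exactly $q-\nu+1$ in $Z$. Their codimension in $J$ is at most $(\nu-c-1)+(q-\nu+1)=m$.
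\end{proof}

\end{document}
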